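\documentclass[12pt]{amsart}

\usepackage[left=3cm,right=3cm,bottom=2.5cm,top=3cm]{geometry}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\def\sfH{\mathsf{H}}
\def\sfT{\mathsf{T}}
\def\rmH{\mathrm{H}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\oo}[1]{\mathopen{]}#1\mathclose{[}}
\newcommand{\oc}[1]{\mathopen{]}#1\mathclose{]}}
\newcommand{\co}[1]{\mathopen{[}#1\mathclose{[}}

\begin{document}

\title[Hom- and Riedtmann configurations]{A short proof of the classification of Hom- and Riedtmann configurations for spherical objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
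Let $w$ be a negative integer and $\sfT_w$ the algebraic triangulated category generated by a $w$-spherical object. Coelho Sim\~oes classified the $|w|$-Hom-configurations and the $|w|$-Riedtmann configurations of $\sfT_w$ by counting isolated vertices in the $\infty$-gon. We deduce both classifications from one statement: for $1\leq k\leq |w|+1$, a set of pairwise disjoint arcs detects every nonzero object in $k$ prescribed consecutive degrees if and only if each of its regions has fewer than $k$ isolated vertices. The proof consists of one congruence and one extremal choice.
\end{abstract}

\maketitle

\section{Introduction}

In a triangulated category of negative Calabi-Yau dimension, the role of cluster-tilting objects is played by collections of objects which behave like simple modules. Such collections go back to Riedtmann's work on selfinjective algebras \cite{Riedtmann}, and in orbit categories of Dynkin type they correspond to certain noncrossing partitions \cite{CS12}.

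In this paper we will work in the category $\sfT_w$ generated by a $w$-spherical object, where $w\leq -1$. Its indecomposable objects can be drawn as arcs of the $\infty$-gon. The main result of Coelho Sim\~oes in \cite{CS15} is a classification in two parts: Theorem 3.4 there describes the sets of arcs which are $|w|$-Hom-configurations, and Theorem 4.3 determines which of these are left or right $|w|$-Riedtmann configurations. This classification is the starting point for that of the simple-minded systems of $\sfT_w$ in \cite{CS17}; see \cite{CSP} for the general relationship between these notions, and \cite[Section 8]{Jin} for a counterpart in finite type $A$. We know of no proof of it other than the original one.

That proof treats the two parts separately. The first rests on separate counts for the vertices with and without an overarc, and on enlarging a given set of arcs to a maximal one. Most of the work lies in the second, where one must find, for an arbitrary arc, a member of the configuration which has a suitable extension with it. This is done by contradiction, building sequences of arcs through several cases and subcases.

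We will prove both parts, for every $w\leq -1$, as the instances $k=|w|+1$ and $k=|w|$ of proposition \ref{prop:spanning}. The new step is to write down the required member of the configuration directly. Given an arc with endpoints $u<t$, take the longest interval $\oc{p,t}\subseteq\oc{u,t}$ which no arc of the configuration leaves. Then the arc incident with $p$ is the one we want. No sequences of arcs, division into cases or enlargement are needed.

Several ingredients come from earlier work. The arc model is that of \cite{HJ}, adapted to negative $w$ in \cite{CS15}. We compute extensions with the exact sequence used in the proof of \cite[Proposition 2.2]{HJY}. The idea of counting vertices modulo $|w|+1$, that of working leftwards from $t$, and the test arcs in the easier half of proposition \ref{prop:spanning} (for $k=|w|$ and $k=|w|+1$) are all in \cite{CS15}. However, we assume no result of that paper: the only facts we quote are the three at the start of section \ref{sec:basic}. The later sections of \cite{CS15}, on perpendicular categories and noncrossing partitions, will not be discussed.

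\section{Definitions and the arc model}\label{sec:basic}

Fix an algebraically closed field $K$ and an integer $w\leq -1$, and put
\[
m:=|w|, \qquad N:=m+1.
\]
All congruences are modulo $N$. All intervals are intervals of integers, and a reversed bracket excludes an endpoint. We write $\sfT=\sfT_w$ for an idempotent complete algebraic triangulated category over $K$, classically generated by an object whose graded endomorphism algebra is $K[\varepsilon]/(\varepsilon^2)$ with $\varepsilon$ in degree $w$. As usual, $\Ext^i(x,y):=\Hom(x,\Sigma^i y)$.

Let $A=K[X]$ be the DG algebra with zero differential and with $X$ in cohomological degree $N$. We use the following facts.
\begin{itemize}
\item The category $\sfT$ is triangle equivalent to the thick subcategory generated by $A/(X)$ in the derived category of $A$ (\cite[Theorem 2.1]{KYZ}, \cite[Lemma 1.3]{HJY}).
\item It is Hom-finite and Krull-Schmidt, and its indecomposable objects are the shifts of the modules $A/(X^n)$, $n\geq 1$ \cite[Remark 1.1 and Proposition 1.7]{HJY}.
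\item It has Serre functor $\Sigma^w$, that is, $D\Hom(x,y)\simeq\Hom(y,\Sigma^w x)$, where $D$ denotes the $K$-dual \cite[Proposition 1.8]{HJY}.
\end{itemize}

The \emph{vertices} of the $\infty$-gon are the integers. An \emph{admissible arc}, or just an \emph{arc}, is a pair of vertices $(t,u)$ with $t-u+1=nN$ for some $n\geq 1$. We identify it with the object $\Sigma^{-u}A/(X^n)$. The cohomology of this object is $K$ in each degree $j\in[u,t]$ with $j\equiv u$, and zero in all other degrees. Hence arcs correspond bijectively to isomorphism classes of indecomposable objects. This is the labelling used in \cite{CS15}.

Two arcs are \emph{disjoint} if they neither cross nor share an endpoint. Thus $y$ is disjoint from $(t,u)$ exactly when its endpoints are both in $\oo{u,t}$ or both outside $[u,t]$.

The next lemma and its corollary take the place of \cite[Lemmas 2.3 and 3.1]{CS15}.

\begin{lemma}\label{lem:ext}
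Let $x=(t,u)$ and $y$ be arcs, and let $0\leq i\leq m$. Then $\Ext^{-i}(x,y)\neq 0$ if and only if the two endpoints of $y$ can be named $p$ and $q$ so that
\[
p\in[u,t], \qquad t-p\equiv i, \qquad q\notin\oo{u,t}.
\]
\end{lemma}

\begin{proof}
Write $y=(t',u')$ and $t-u+1=nN$. The object $x$ is the cone of $X^n\colon\Sigma^{-t-1}A\to\Sigma^{-u}A$, so applying $\Hom(-,\Sigma^{-i}y)$ gives an exact sequence
\[
\rmH^{u-i-1}(y)\xrightarrow{\ \alpha\ }\rmH^{t-i}(y)\longrightarrow\Ext^{-i}(x,y)\longrightarrow\rmH^{u-i}(y)\xrightarrow{\ \beta\ }\rmH^{t-i+1}(y).
\]
Up to sign, $\alpha$ and $\beta$ are multiplication by $X^n$, so each is bijective if its source and target are both nonzero. Therefore
\begin{align*}
\alpha\text{ is not surjective} &\iff u'\equiv t-i \ \text{ and }\ u-i\leq u'\leq t-i\leq t',\\
\beta\text{ is not injective} &\iff t'\equiv t-i \ \text{ and }\ u'\leq u-i\leq t'\leq t-i.
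\end{align*}
Each inequality compares some $e\in\{u',t'\}$ with $c-i$, where $c\in\{u,t\}$. As $u\equiv t+1$ and $u'\equiv t'+1$, it reads either $e\leq c-i$ with $e\equiv c-i$, or $e\geq c-i$ with $e\equiv c-i-1$. Since $0\leq i<N$, these are equivalent to $e\leq c$ and $e\geq c$ respectively. So the two chains may be replaced by $u\leq u'\leq t\leq t'$ and $u'\leq u\leq t'\leq t$. This gives the stated condition, with $p=u'$ and $p=t'$ respectively.
\end{proof}

\begin{cor}\label{cor:disjoint}
Arcs $x$ and $y$ are disjoint if and only if $\Ext^{-i}(x,y)=0$ for all $0\leq i\leq m$. Moreover, $\Ext^{-i}(x,x)=0$ for $0<i<m$.
\end{cor}

\begin{proof}
Let $x=(t,u)$. Since $i$ runs through all residues, the vanishing says that whenever one endpoint of $y$ is in $[u,t]$, the other is in $\oo{u,t}$. This is disjointness. For the last claim, $t-p$ is congruent to $0$ or $m$ when $p$ is an endpoint of $x$.
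\end{proof}

\begin{definition}[{\cite[Definition 2.1]{CS15}}]
A set of arcs $\sfH$ is a \emph{$|w|$-Hom-configuration} if its members are precisely the arcs $h$ such that $\Ext^i(x,h)=0$ for all $x\in\sfH$ and $w<i<0$, and $\Ext^i(x,h)=0$ for all $x\in\sfH\setminus\{h\}$ and $i\in\{w,0\}$.
\end{definition}

\begin{definition}
Let $1\leq k\leq N$. A set of arcs $\sfH$ is \emph{$k$-spanning} if for every nonzero $z\in\sfT$ there are $h\in\sfH$ and $0\leq i<k$ with $\Ext^{-i}(z,h)\neq 0$.
\end{definition}

Since $\sfT$ is Krull-Schmidt, it is enough to test this when $z$ is an arc.

\begin{remark}\label{rem:maximal}
By corollary \ref{cor:disjoint}, the conditions on $h$ in the first definition say that $h$ is disjoint from every arc of $\sfH\setminus\{h\}$. So $\sfH$ is a $|w|$-Hom-configuration if and only if its arcs are pairwise disjoint and no arc is disjoint from all of them. By the same corollary, the latter condition says that $\sfH$ is $N$-spanning.
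\end{remark}

\section{Classification of $|w|$-Hom-configurations}

In this section we will determine when a set $\sfH$ of pairwise disjoint arcs is $k$-spanning. Fix such a set.

A vertex $v$ is \emph{isolated} if it is not an endpoint of an arc of $\sfH$, and $(t,u)\in\sfH$ is an \emph{overarc} of $v$ if $u<v<t$. For $a\in\sfH$, let $V_a$ be the set of isolated vertices with smallest overarc $a$, and let $V_\infty$ be the set of isolated vertices without an overarc. We call the sets $V_a$ and $V_\infty$ the \emph{regions} of $\sfH$. The overarcs of a vertex are nested, so two isolated vertices lie in the same region exactly when they have the same overarcs.

A finite, possibly empty, interval $I$ is \emph{saturated} if no arc of $\sfH$ has exactly one endpoint in $I$. A vertex of $I$ is \emph{free} in $I$ if it lies in no interval $[u,t]\subseteq I$ with $(t,u)\in\sfH$.

\begin{lemma}\label{lem:count}
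\leavevmode
\begin{enumerate}
\item The free vertices of a saturated interval $I$ all lie in one region, and their number is congruent to $|I|$.
\item If $v\leq v'$ lie in a region $V$, then $[v,v']$ is saturated and its set of free vertices is $V\cap[v,v']$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The maximal intervals $[u,t]\subseteq I$ with $(t,u)\in\sfH$ partition the vertices of $I$ which are not free, and each has cardinality divisible by $N$. This gives the congruence. If $v$ is free and $u\leq v\leq t$ for some $(t,u)\in\sfH$, then $u$ and $t$ are not both in $I$, so neither is. Thus $v$ is isolated, and its overarcs are the $(t,u)\in\sfH$ with $I\subseteq\oo{u,t}$. These do not depend on $v$.

(2) An arc of $\sfH$ with exactly one endpoint in $[v,v']$ would be an overarc of exactly one of $v$ and $v'$, so the interval is saturated. The elements of $V\cap[v,v']$ are free, because they are isolated and their overarcs pass over $v$. By (1), there are no other free vertices.
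\end{proof}

For $a=(t,u)\in\sfH$, both $[u,t]$ and $\oo{u,t}$ are saturated, and the free vertices of the latter form $V_a$. Hence
\begin{equation}\label{eq:inner}
|V_a|\equiv t-u-1\equiv m-1.
\end{equation}

\begin{prop}\label{prop:spanning}
Let $1\leq k\leq N$. A set $\sfH$ of pairwise disjoint arcs is $k$-spanning if and only if each of its regions has fewer than $k$ elements.
\end{prop}

\begin{proof}
Assume that each region has fewer than $k$ elements, and let $z=(t,u)$ be an arc. Take the least $p\in[u,t]$ for which $\oc{p,t}$ is saturated; it exists because $\oc{t,t}$ is empty. Let $i$ be the number of free vertices of $\oc{p,t}$. By lemma \ref{lem:count}(1), we have $i<k$ and $t-p\equiv i$.

If $p$ were isolated, then $[p,t]$ would be saturated with $p$ free, and minimality would force $p=u$. The number of free vertices of $[u,t]$ would then be a positive multiple of $N$, too many for one region. So $p$ is an endpoint of some $h\in\sfH$. The other endpoint $q$ is not in $\oc{p,t}$, which is saturated. Nor is it in $\oo{u,p}$, for then $\oc{q-1,t}=[q,p]\cup\oc{p,t}$ would be saturated, against minimality. Thus $q\notin\oo{u,t}$, and $\Ext^{-i}(z,h)\neq 0$ by lemma \ref{lem:ext}.

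Conversely, assume that some region has at least $k$ elements. Choose $k$ successive elements of it, the least being $v$ and the greatest $t$. By lemma \ref{lem:count}, the interval $[v,t]$ is saturated and $t-v+1\equiv k$. Hence $z=(t,u)$ is an arc, where $u:=v-(N-k)$. Suppose that $\Ext^{-i}(z,h)\neq 0$ with $h\in\sfH$ and $0\leq i<k$, and let $p,q$ be as in lemma \ref{lem:ext}. For $r\in\co{u,v}$ the residue of $t-r$ lies in $\co{k,N}$, so $p\in[v,t]$. This interval is saturated and its ends are isolated, so $q\in\oo{v,t}\subseteq\oo{u,t}$, a contradiction. Hence $\sfH$ is not $k$-spanning.
\end{proof}

Taking $k=N$ gives the first part of the classification.

\begin{thm}[{\cite[Theorem 3.4]{CS15}}]\label{thm:hom}
The $|w|$-Hom-configurations in $\sfT$ are the sets of arcs $\sfH$ such that:
\begin{enumerate}
\item the arcs of $\sfH$ are pairwise disjoint,
\item each $a\in\sfH$ is the smallest overarc of exactly $|w|-1$ isolated vertices,
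\item at most $|w|$ isolated vertices have no overarc.
\end{enumerate}
\end{thm}

\begin{proof}
By remark \ref{rem:maximal} and proposition \ref{prop:spanning}, $\sfH$ is a $|w|$-Hom-configuration if and only if (1) holds and each region has at most $m$ elements. For $V_\infty$ this bound is (3). For $V_a$ it is equivalent to $|V_a|=m-1$, by \eqref{eq:inner}.
\end{proof}

\begin{ex}\label{ex:gap}
For $r\geq 0$, let
\[
\sfH_r:=\{(jN+m,\,jN)\mid j<0\}\cup\{(jN+m+r,\,jN+r)\mid j\geq 0\}.
\]
Here $V_\infty=\co{0,r}$, and $\sfH_r$ is a $|w|$-Hom-configuration exactly when $r\leq m$ (compare \cite[Example 3.5]{CS15} for $w=-1$).

To illustrate the choice of $p$, take $w=-2$, so that
\[
\sfH_1=\{\ldots,(-1,-3),(3,1),(6,4),\ldots\},
\]
and let $z=(6,-2)$. For $p\in[-2,6]$, the interval $\oc{p,6}$ is saturated when $p=6,3,0,-1$. The least value is $p=-1$, and the only free vertex of $\oc{-1,6}$ is $0$. So $\Ext^{-1}(z,h)\neq 0$ for $h=(-1,-3)$.
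\end{ex}

\section{Classification of $|w|$-Riedtmann configurations}

In this section we will obtain the second part of the classification by taking $k=m$.

\begin{definition}[{\cite[Definition 4.1]{CS15}}]
Let $\sfH$ be a set of arcs with $\Ext^i(x,y)=0$ for all distinct $x,y\in\sfH$ and $w\leq i\leq 0$. It is a \emph{left $|w|$-Riedtmann configuration} if every nonzero $z\in\sfT$ has $\Ext^i(h,z)\neq 0$ for some $h\in\sfH$ and $w<i\leq 0$. It is a \emph{right $|w|$-Riedtmann configuration} if the same holds with $\Ext^i(z,h)$ in place of $\Ext^i(h,z)$.
\end{definition}

\begin{thm}[{\cite[Theorem 4.3]{CS15}}]\label{thm:riedtmann}
For a set of arcs $\sfH$, these conditions are equivalent:
\begin{enumerate}
\item $\sfH$ is a left $|w|$-Riedtmann configuration,
\item $\sfH$ is a right $|w|$-Riedtmann configuration,
\item $\sfH$ is a $|w|$-Hom-configuration in which at most $|w|-1$ isolated vertices have no overarc.
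\end{enumerate}
\end{thm}

\begin{proof}
$(1)\Leftrightarrow(2)$: This is a formal consequence of Serre duality, which gives
\[
D\Ext^{-i}(h,z)\simeq\Ext^{-(m-1-i)}(\Sigma z,h).
\]
Indeed, $i\mapsto m-1-i$ permutes $\{0,\ldots,m-1\}$, and $\Sigma$ is an autoequivalence.

$(2)\Leftrightarrow(3)$: By corollary \ref{cor:disjoint}, condition (2) says that the arcs of $\sfH$ are pairwise disjoint and that $\sfH$ is $m$-spanning. By proposition \ref{prop:spanning}, the latter means that each region has at most $m-1$ elements. For $V_a$ this is again equivalent to $|V_a|=m-1$, by \eqref{eq:inner}. Now apply theorem \ref{thm:hom}.
\end{proof}

In particular, the set $\sfH_r$ of example \ref{ex:gap} is a $|w|$-Riedtmann configuration exactly when $r<m$, while $\sfH_m$ is only a $|w|$-Hom-configuration.

\begin{remark}
No set $\sfH$ of pairwise disjoint arcs is $k$-spanning for $k<m$. Indeed, if $a\in\sfH$ then $|V_a|\geq m-1\geq k$ by \eqref{eq:inner}, and if $\sfH$ is empty then $V_\infty=\mathbb{Z}$. So the two theorems account for all the $k$-spanning sets of pairwise disjoint arcs, and the range of degrees in the definition of a Riedtmann configuration cannot be shortened.
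\end{remark}

\end{document}
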